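\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{C}/G}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ve}{\widetilde{\mathcal{V}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\ot}{\otimes}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
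\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}

\begin{document}

\title[Equivariant modular categories: range and level]
{On $G$--equivariant modular categories: the range of the orbifold
theorem and the level of the modular action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

An orbifold of a conformal field theory is assembled from twisted
sectors. On the torus these are labeled by commuting pairs in the
symmetry group $G$, and the modular group permutes them. Kirillov
\cite{K} put this picture in algebraic form. To a $G$-equivariant fusion
category $\CC$ (a crossed category in the sense of Turaev \cite{T}), with
$G$ finite, he attached an extended Verlinde algebra
$\Ve=\bigoplus\Ve_{g,h}$ and operators $\tilde s,\tilde t$ on it. He
called $\CC$ modular if $\tilde s$ is invertible. His main theorem says
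that $\CC$ is modular if and only if the orbifold category $\CG$ is, and
that $\tilde s,\tilde t$ then define an action of $\SL(\Z)$
\cite[Theorems 10.3, 10.5]{K}.

One can try to improve this theorem by enlarging the class of categories,
by enlarging the class of groups, or by describing the action more
precisely. We prove one result of each kind.

\begin{enumerate}
\item \emph{Categories.} We define the $s$-matrix, as a morphism of
coends, for any $G$-equivariant tensor category. For finite $G$, the
category $\CC$ is modular if and only if $\CG$ is. No semisimplicity,
finiteness, growth condition or ribbon structure is needed, and the
characteristic is arbitrary. For any $G$, modularity of a faithfully
graded category can be tested in any one sector
(Theorem~\ref{t:criterion}).

\item \emph{Groups.} Let $G$ be finitely generated. The equivalence
``$\CC$ is modular if and only if $\CG$ is'' holds for all
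$G$-equivariant fusion categories exactly when $G$ has a central subgroup
of finite index isomorphic to $\Z^r$ with $r\le2$
(Theorem~\ref{t:groups}).

\item \emph{The action.} In the setting of \cite{K}, let $e$ be the
exponent of $G$ and $N$ the order of the twist of the untwisted sector
$\CC_1$. Put
\begin{equation}\label{e:m}
m(e,N)=\begin{cases}
2e^2N&\text{if } e\equiv2\bmod4,\ N>1,\ 4\nmid N,\\
e^2N&\text{otherwise.}
\end{cases}
\end{equation}
The projective action on $\Ve$ factors through $\SL(\Z/m(e,N))$
(Theorem~\ref{t:level}). This modulus is optimal for every pair $(e,N)$
(Theorem~\ref{t:sharp}).
\end{enumerate}

The closest earlier results are the following. For fusion categories and
finite $G$, Drinfeld, Gelaki, Nikshych and Ostrik showed that $\CG$ is
non-degenerate if and only if $\CC_1$ is and the grading is faithful
\cite[Proposition 4.56]{DGNO}. The use of a coend is due to Lyubashenko
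\cite{L}. Shimizu \cite{S} proved that the usual non-degeneracy
conditions agree for finite braided tensor categories. His proof uses
Frobenius--Perron dimensions, which are not available in (1). Etingof and
Snowden \cite[\S10]{ES} observe that the center of $\Rep G$ can be
degenerate for profinite $G$, because its objects are supported on finite
conjugacy classes. This is one of the two obstructions in (2).

As for (3), the congruence property of modular categories is due to Ng
and Schauenburg \cite{NS2} and to Dong, Lin and Ng \cite{DLN}. Dong and
Ren \cite{DR} deduced it for twisted modules over vertex operator
algebras, and we use their reduction to abelian subgroups. There the
level is expressed through the orbifold theories themselves. The general
a priori bound that we know is Etingof's, by the cube of the global
dimension \cite{E}. The case $N=1$ of (3) is the known bound $e^2$ for
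twisted Drinfeld doubles \cite{Na,NS1}.

Our results have three limits. When $\CC_1$ is neither semisimple nor
finite, we do not prove that modularity is detected on class functions
alone. In (2) we do not classify the groups that are not finitely
generated. In (3) the categories are semisimple and defined over $\C$.

Section~\ref{s:cat} fixes definitions. Section~\ref{s:S} introduces the
$s$-matrix and compares its kernels in different sectors. Results (1),
(2) and (3) are proved in Sections~\ref{s:mod}, \ref{s:inf} and
\ref{s:level}. Section~\ref{s:ex} contains the examples that attain the
bound.

Throughout, the ground field $k$ is algebraically closed. The group $G$
is arbitrary unless stated otherwise.

\section{Equivariant tensor categories}\label{s:cat}

As in \cite{EGNO}, a tensor category is a locally finite $k$-linear
abelian rigid monoidal category with simple unit. We write
$\ev_X\colon X^*\ot X\to\one$ and $\coev_X\colon\one\to X\ot X^*$.
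Tensoring with a nonzero object is exact and faithful. On ind-objects it
preserves colimits and intersections.

\begin{definition}
A \emph{$G$-equivariant tensor category} is a $G$-graded tensor category
$\CC=\bigoplus_g\CC_g$ with two further structures. The first is an
action of $G$ by tensor functors $R_g\colon V\mapsto{}^gV$, with
$R_g\CC_h\subset\CC_{ghg^{-1}}$. The second is a $G$-invariant family of
natural isomorphisms $c_{V,W}\colon V\ot W\to{}^gW\ot V$, $V\in\CC_g$,
such that for $V'\in\CC_{g'}$
\begin{equation}\label{e:hex}
c_{V,W\ot W'}=(1\ot c_{V,W'})(c_{V,W}\ot1),\quad
c_{V\ot V',W}=(c_{V,{}^{g'}W}\ot1)(1\ot c_{V',W}).
\end{equation}
The grading is \emph{faithful} if all $\CC_g$ are nonzero.
\end{definition}

We take the tensor product and the action to be strict, as we may by
\cite{G}. Naturality and \eqref{e:hex} give, for $X\in\CC_h$,
\begin{equation}\label{e:mate}
(1\ot\ev_X)(c_{X^*,Y}\ot1)=(\ev_X\ot1)(1\ot c^{-1}_{X,{}^{h^{-1}}Y}).
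\end{equation}

We call $\CC$ a \emph{$G$-equivariant fusion category} if $k=\C$, the
category is semisimple, $\CC_1$ has finitely many simple objects, and
there are twists $\theta_V\colon V\to{}^gV$, $V\in\CC_g$, as in
\cite[Lemma 2.3]{K}. The twists are natural and satisfy
$R_x\theta_V=\theta_{{}^xV}$. Each $\CC_g$ then has finitely many simple
objects, since they all occur in $M\ot\CC_1$ for any nonzero $M\in\CC_g$.

The \emph{orbifold category} $\CG$ consists of objects $X\in\CC$ with
isomorphisms $\ph_g\colon{}^gX\to X$ such that
$\ph_gR_g(\ph_h)=\ph_{gh}$. It is a braided tensor category. The braiding
of $X$ with $(Y,\psi)$ is $(\psi_h\ot1)c$ on the component $X_h\ot Y$. We
write $\Res\colon\CG\to\CC$ for the forgetful functor. For finite $G$ we
put $\Ind V=\bigoplus_x{}^xV\in\CG$.

An object of a braided category is \emph{transparent} if its double
braiding with every object is the identity.

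\section{$S$-matrix}\label{s:S}

\subsection*{Definition of $\Ve$}
For $g,h\in G$ consider the ind-object
\[
L_{g,h}=\int^{X\in\CC_h}X^*\ot{}^gX,
\]
with its structure maps $\iota_X$. The evaluations induce a morphism
$\varepsilon\colon L_{1,h}\to\one$. Put
\[
\Ve_{g,h}=\Hom(\one,L_{g,h}),\qquad \Ve(\CC)=\bigoplus_{g,h}\Ve_{g,h}.
\]
For reasons of degree, $\Ve_{g,h}=0$ unless $gh=hg$.

The morphism $\iota_\one\colon\one\to L_{g,1}$ is nonzero. Indeed, write
$\CC_1$ as the category of comodules over a coalgebra. Then
$\int^XX^*\boxtimes X$ is its regular bicomodule, and $\one\boxtimes\one$
is a subcoalgebra. Now apply the exact functor
$V\boxtimes V'\mapsto V\ot{}^gV'$.

\subsection*{Definition of $s$}
For $M\in\CC_g$, the natural isomorphisms
$(c_{X^*,M}\ot1)(1\ot c^{-1}_{M,{}^{g'}X})$ induce an isomorphism
\[
\tau_M\colon L_{gg',h}\ot M\to{}^{h^{-1}}M\ot L_{g',h}.
\]
By \eqref{e:hex}, $\tau_{M\ot M'}=(1\ot\tau_{M'})(\tau_M\ot1)$. For
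$Y\in\CC_g$ put
\[
a_Y=(1\ot\varepsilon)\tau_Y\colon L_{g,h}\ot Y\to{}^{h^{-1}}Y.
\]
In pictures, $a_Y$ encircles $Y$ by the strand $X$.

\begin{definition}\label{d:modular}
Let $K_{g,h}\subset L_{g,h}$ be the intersection of the kernels of the
mates $L_{g,h}\to{}^{h^{-1}}Y\ot Y^*$ of the $a_Y$, $Y\in\CC_g$. The
category $\CC$ is \emph{modular} if $K_{g,h}=0$ for all $g,h$. For
$x\in\Ve_{g,h}$, let $s(x)$ be the natural transformation
$a_Y(x\ot1)\colon Y\to{}^{h^{-1}}Y$ on $\CC_g$.
\end{definition}

The kernel of $s$ on $\Ve_{g,h}$ is $\Hom(\one,K_{g,h})$. A braided
category $\B$ is the case $G=1$, and then we write $L(\B)$, $K(\B)$ and
$\V(\B)$.

\begin{remark}\label{r:compare}
For a fusion category, $\Ve_{g,h}=\bigoplus_i\Hom(V_i,{}^gV_i)$, where
$V_i$ runs over the simple objects of $\CC_h$. The operator $\tilde s$ of
\cite{K} is $s$, with its component at a simple $Y$ multiplied by
$\dim Y\ne0$. For a braided category, \eqref{e:mate} shows that
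Lyubashenko's pairing $\omega$ satisfies
$\omega(1\ot\iota_Y)=\ev_Y(1\ot a_Y)(c_{L,Y^*}\ot1)$. So $K(\B)$ is the
left radical of $\omega$.
\end{remark}

\subsection*{Change of sector}
The next two lemmas slide a strand across the two cycles of the torus.

\begin{lemma}\label{l:tau}
For $M\in\CC_g$, the isomorphism $\tau_M$ maps $K_{gg',h}\ot M$ into
${}^{h^{-1}}M\ot K_{g',h}$.
\end{lemma}
\begin{proof}
For $Y\in\CC_{g'}$ we have $(1\ot a_Y)(\tau_M\ot1)=a_{M\ot Y}$, and this
vanishes on $K_{gg',h}\ot M\ot Y$. Pass to mates and intersect over $Y$.
\end{proof}

For $W\in\CC_{h'}$ define
$\sigma_W\colon L_{g,h}\ot{}^gW\to W\ot L_{g,hh'}$ by
\[
\sigma_W(\iota_X\ot1)=(1\ot\iota_{X\ot W})(\coev_W\ot1).
\]

\begin{lemma}\label{l:sigma}
The morphism $\sigma_W$ is invertible and maps $K_{g,h}\ot{}^gW$ into
$W\ot K_{g,hh'}$.
\end{lemma}
\begin{proof}
Let ${}^*W$ be the right dual. The inverse is given on
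$W\ot X^*\ot{}^gX$, $X\in\CC_{hh'}$, by inserting
$\one\to{}^g({}^*W\ot W)$ on the right and applying
$\iota_{X\ot{}^*W}\ot1$. Both composites are identities, by dinaturality
along the two duality morphisms of ${}^*W$ and the zigzag relations. This
is a case of \cite[Lemma 3.9]{BV}.

For $X\in\CC_h$ and $Y\in\CC_g$ let
$m_{X,Y}=(c_{Y,X}\,c_{X,{}^{h^{-1}}Y})^{-1}$. By \eqref{e:mate},
$a_Y(\iota_X\ot1)=(\ev_X\ot1)(1\ot m_{X,Y})$. Put
$Y'={}^{(hh')^{-1}}Y$. By \eqref{e:hex},
\[
m_{X\ot W,Y}=(1\ot c^{-1}_{W,Y'})(m_{X,Y}\ot1)(1\ot c^{-1}_{Y,W}).
\]
Applying $\ev_X$ and the zigzag relation for $W$ gives
\[
(1\ot a_Y)(\sigma_W\ot1)=c^{-1}_{W,Y'}\,(a_Y\ot1)(1\ot c^{-1}_{Y,W}).
\]
The right side vanishes on $K_{g,h}\ot{}^gW\ot Y$. Conclude as in
Lemma~\ref{l:tau}.
\end{proof}

\begin{lemma}\label{l:weak}
Let $\B$ be a braided tensor category which is finite, or semisimple with
any number of simple objects. Then $\B$ is modular if and only if $s$ is
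injective on $\V(\B)$.
\end{lemma}
\begin{proof}
For finite $\B$, Shimizu proves that non-degeneracy of $\omega$,
injectivity of $s$, and the condition that every transparent object is a
sum of copies of $\one$ are equivalent \cite[Theorem 1.1 and \S5]{S}.

Let $\B$ be semisimple. Then $L(\B)=\bigoplus X^*\ot X$, summed over the
simple objects. Let $\lambda$ be the projection on the summand $X=\one$.
For simple $W$, consider the mate $L(\B)\to W\ot W^*$ of
$(1\ot\lambda)\sigma_W$. It vanishes on all summands except $X=W^*$, and
it is an isomorphism on that one. So these mates are jointly injective.
If $\lambda$ vanishes on $K(\B)$, then by Lemma~\ref{l:sigma} so do all
the mates, and $K(\B)=0$. Thus a nonzero $K(\B)$ has $\one$ as a
quotient, hence as a subobject. The converse is clear.
\end{proof}

\section{Modular equivariant categories}\label{s:mod}

We first compare the coend of $\CG$ with the $L_{g,h}$. For
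$(X,\ph)\in\CG$ take the composite
\[
X^*\ot X\xrightarrow{1\ot\ph_g^{-1}}X^*\ot{}^gX\longrightarrow
(X_h)^*\ot{}^g(X_h)\xrightarrow{\iota}L_{g,h},
\]
where the middle arrow is the projection. It is dinatural, so it defines
$p_{g,h}\colon\Res L(\CG)\to L_{g,h}$. For $(Y,\psi)\in\CG$, substituting
the braiding of $\CG$ into the definition of $a_Y$ gives
\begin{equation}\label{e:aY}
a_Y=\sum_h\psi_{h^{-1}}\,a_{Y_g}\,(p_{g,h}\ot1)
\quad\text{on }\Res L(\CG)\ot Y_g.
\end{equation}
On the image of a given $\iota_X$, only the finitely many $h$ with
$X_h\ne0$ contribute.

\begin{lemma}\label{l:orb}
\begin{enumerate}
\item Suppose that $G$ is residually finite and that every object of
$\CC$ is a direct summand of $\Res Y$ for some $Y\in\CG$. Then
$\Res K(\CG)=\bigcap_{g,h}p_{g,h}^{-1}(K_{g,h})$.
\item If $G$ is finite, the $p_{g,h}$ identify $\Res L(\CG)$ with
$\bigoplus L_{g,h}$, and $\Res K(\CG)$ with $\bigoplus K_{g,h}$.
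\end{enumerate}
\end{lemma}
\begin{proof}
(1) On a subobject of finite length, the intersection defining $K(\CG)$
is a finite one. So $\Res K(\CG)$ is the largest subobject of
$\Res L(\CG)$ killed by all $a_Y$. The inclusion $\supset$ now follows
from \eqref{e:aY}.

Conversely, let $J\subset\Res K(\CG)$ have finite length. Choose a finite
quotient of $G$ which separates the elements $h$ contributing on $J$, and
let $\pi$ be its regular representation. Replacing $Y$ by $Y\ot\pi$
tensors the $h$-th term of \eqref{e:aY} with $\pi(h^{-1})$. These
operators are linearly independent, so each $a_{Y_g}(p_{g,h}\ot1)$
vanishes on $J\ot Y_g$. Every object of $\CC_g$ is a summand of some
$Y_g$. Hence $p_{g,h}(J)\subset K_{g,h}$.

(2) Define $q_{g,h}\colon L_{g,h}\to\Res L(\CG)$ by including
$V^*\ot{}^gV$ in $(\Ind V)^*\ot\Ind V$ and applying $\iota_{\Ind V}$. On
$\Ind V$, the map $\ph_{g'}^{-1}$ sends the summand with index $g$ to
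$R_{g'}$ of the summand with index $g'^{-1}g$. Off-diagonal summands
vanish in a coend. So $p_{g',h'}q_{g,h}$ is the identity if
$(g',h')=(g,h)$, and zero otherwise. The equality
$\sum q_{g,h}p_{g,h}=1$ is dinaturality along the morphism
$(\ph_g^{-1})_g\colon X\to\Ind\Res X$ of $\CG$. Finally, (1) applies
because $V$ is a summand of $\Res\Ind V$.
\end{proof}

\begin{theorem}\label{t:criterion}
For any $G$-equivariant tensor category $\CC$, the following are
equivalent:
\begin{enumerate}
\item $\CC$ is modular;
\item the grading is faithful and $K_{g,h}=0$ for at least one pair
$(g,h)$;
\item the grading is faithful and $\CC_1$ is modular.
\end{enumerate}
If $G$ is finite, they hold if and only if $\CG$ is modular. If $\CC_1$
is semisimple or finite, they hold if and only if $s$ is injective on
$\Ve(\CC)$.
\end{theorem}
\begin{proof}
If $\CC_g=0$, then $K_{g,1}=L_{g,1}$, which receives the nonzero morphism
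$\iota_\one$. So both modularity and injectivity of $s$ force the grading
to be faithful.

Assume that it is faithful. Taking $M\ne0$ in Lemma~\ref{l:tau} shows
that $K_{g',h}=0$ implies $K_{gg',h}=0$ for all $g$. Taking $W\ne0$ in
Lemma~\ref{l:sigma} shows that $K_{g,hh'}=0$ implies $K_{g,h}=0$. So if
one $K_{g,h}$ vanishes, all of them do. Since $K_{1,1}=K(\CC_1)$,
conditions (1)--(3) are equivalent.

The statement on $\CG$ is Lemma~\ref{l:orb}(2). For the last statement,
(1) implies that $s$ is injective, and injectivity implies (3) by
Lemma~\ref{l:weak}.
\end{proof}

By Remark~\ref{r:compare}, Definition~\ref{d:modular} therefore agrees
with \cite[Definition 10.1]{K} wherever the latter applies, and
Theorem~\ref{t:criterion} contains \cite[Theorem 10.5]{K}.

\section{Infinite groups}\label{s:inf}

In this section $\CC$ is a $G$-equivariant fusion category. When $G$ is
infinite, $\CG$ need not be finite or semisimple, and its modularity is
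understood in the sense of Definition~\ref{d:modular}. We need three
lemmas.

\begin{lemma}\label{l:enough}
If $G$ has a central subgroup $Z\cong\Z^r$ of finite index with $r\le2$,
then every object of $\CC$ is a summand of $\Res Y$ for some $Y\in\CG$.
\end{lemma}
\begin{proof}
Let $M\in\CC_g$ be simple. It suffices to make $M$ equivariant for a
subgroup of finite index, since we can then induce to $G$. After
shrinking $Z$, we can choose isomorphisms $\lambda_z\colon{}^zM\to M$ for
$z\in Z$. They define a class in
$H^2(Z,\C^\times)=\Hom(\Lambda^2Z,\C^\times)$, that is, a commutator
pairing $\alpha$. If $\alpha$ has finite order, it vanishes on a subgroup
of finite index, and we are done. This settles $r\le1$, so let $r=2$.

Suppose that $g$ has infinite order, and choose $j>0$ with $g^j\in Z$.
The iterated twist $M\to{}^{g^j}M$ is natural and $G$-invariant, so it
commutes with all $\lambda_z$. Thus $\alpha(g^j,\cdot)=1$. Since $Z$ has
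rank two, $\alpha$ has finite order.

Suppose that $g$ has finite order. Infinitely many powers $M^{\ot i}$ lie
in $\CC_1$, so two of them have a common simple summand. Then
$\Hom(M^{\ot i},M^{\ot j})\ne0$ for some $i<j$. This space is a
finite-dimensional projective representation of $Z$ with commutator
pairing $\alpha^{j-i}$. Taking determinants shows that $\alpha$ has
finite order.
\end{proof}

\begin{lemma}\label{l:inj}
The morphisms $p_{g,h}$ are jointly injective.
\end{lemma}
\begin{proof}
For $X\in\CG$ and simple $M\in\CC$ put $X(M)=\Hom(M,X)$. An element $g$
and an isomorphism $\lambda\colon M'\to{}^gM$ give an operator
$X(M)\to X(M')$, $f\mapsto\ph_gR_g(f)\lambda$. This identifies $\CG$ with
the category of finite-dimensional modules over a twisted algebra $E$ of
the groupoid of $G$ acting on simple classes. We have
\[
\Res L(\CG)=\bigoplus_{M,M'}M^*\ot M'\ot F_{M,M'},\qquad
F_{M,M'}=\int^XX(M)^\vee\ot X(M').
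\]
By Tannaka reconstruction, $F_{M,M'}$ is a space of matrix coefficients,
so it is a subspace of the dual of $E$. Let $M\in\CC_h$. The map
$p_{g,h}$ kills the summand $(M,M')$ unless $M'\cong{}^gM$. In that case
it maps it to the summand $M^*\ot{}^gM$ of $L_{g,h}$, by evaluating
$F_{M,M'}$ at the basis element of $E$ attached to $g^{-1}$. A matrix
coefficient that vanishes on a basis of $E$ is zero.
\end{proof}

For finite $G$, the next lemma is part of
\cite[Proposition 4.56]{DGNO}.

\begin{lemma}\label{l:transparent}
If the grading is faithful, every transparent object $T$ of $\CC_1$ has
an equivariant structure which makes it transparent in $\CG$.
\end{lemma}
\begin{proof}
For nonzero $M\in\CC_g$ let
$\beta_M=c_{M,T}c_{T,M}\colon T\ot M\to{}^gT\ot M$. By \eqref{e:hex},
\begin{equation}\label{e:beta}
\beta_{M\ot Y}=(c_{M,{}^{g'}T}\ot1)(1\ot\beta_Y)(c_{T,M}\ot1),
\qquad Y\in\CC_{g'}.
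\end{equation}
In particular $\beta_{M\ot M^*\ot M}=\beta_M\ot1$. Let
$b\colon T\to{}^gT\ot M\ot M^*$ be the mate of $\beta_M$. Naturality
along $\coev_M\ot1$ gives $b\ot1_M=(1\ot\coev_M\ot1)\beta_M$. So $b$
factors through $1\ot\coev_M$, which means that $\beta_M=u_g\ot1$ for an
isomorphism $u_g\colon T\to{}^gT$. Considering direct sums shows that
$u_g$ is independent of $M$. Now \eqref{e:beta} gives
$u_{gg'}=R_g(u_{g'})u_g$. Take $\ph_g=u_g^{-1}$.
\end{proof}

\begin{theorem}\label{t:groups}
For a finitely generated group $G$, the following are equivalent:
\begin{enumerate}
\item every $G$-equivariant fusion category $\CC$ is modular if and only
if $\CG$ is modular;
\item $G$ has a central subgroup of finite index isomorphic to $\Z^r$
with $r\le2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). Then $G$ and all its quotients are residually finite. If
$\CC$ is modular, Lemmas~\ref{l:enough}, \ref{l:orb}(1) and \ref{l:inj}
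give $K(\CG)=0$.

Conversely, let $\CG$ be modular. For transparent $T\in\CG$, the image of
$\iota_T-\iota_\one\ev_T$ lies in $K(\CG)$. Hence
\begin{equation}\label{e:T}
\iota_T=\iota_\one\ev_T.
\end{equation}
The $g$ with $\CC_g\ne0$ form a normal subgroup $G'$. Any
finite-dimensional representation $\pi$ of $G/G'$ is a transparent object
of $\CG$. Applying $p_{g,1}$ to \eqref{e:T} gives $\pi(g)=1$ for all $g$.
So $G'=G$.

Next let $T\in\CC_1$ be simple and transparent. By
Lemma~\ref{l:transparent}, it satisfies \eqref{e:T}. Applying $p_{1,1}$
shows that the summand $T^*\ot T$ of $L_{1,1}$ lies in the summand
$\one$, so $T\cong\one$. Thus $\CC_1$ is modular by \cite{S}, and $\CC$
is modular by Theorem~\ref{t:criterion}.

Now assume (1). We first note that a modular $\CC$ cannot have all
objects of $\CG$ supported on a proper normal subgroup $G'$. Otherwise
$\CC'=\bigoplus_{g\in G'}\CC_g$ would be a non-modular $G$-equivariant
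category with $\CC'/G=\CG$.

We apply this to the category of $G$-graded vector spaces with associator
$\omega\in Z^3(G,\C^\times)$. It is $G$-equivariant by conjugation
\cite[Example 5.3]{K}, and it is modular by Theorem~\ref{t:criterion}.
An equivariant object has finite support, so it is supported on the
normal subgroup of elements with finite conjugacy class. Hence all
conjugacy classes of $G$ are finite. Intersecting the centralizers of
finitely many generators, we see that the center has finite index. It
therefore contains some $Z\cong\Z^r$ of finite index.

Suppose that $r\ge3$. The transfer $G\to Z$ has image of finite index, so
there is a surjection $G\to\Z^3$, $x\mapsto\bar x$. Take
\[
\omega(x,y,z)=\exp(2\pi i\sqrt2\,\bar x_1\bar y_2\bar z_3).
\]
The $g$-component of an equivariant object is a finite-dimensional
projective representation of $Z$. Its cocycle is, up to inversion,
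$\omega(g,x,y)\omega(x,y,g)/\omega(x,g,y)$, and so its commutator pairing
is $\exp(\pm2\pi i\sqrt2\det(\bar g,\bar x,\bar y))$. If the component is
nonzero, this pairing has finite order, which forces $\bar g=0$. So all
objects of $\CG$ are supported on the kernel of $G\to\Z^3$. This is a
contradiction.
\end{proof}

\section{Level of the modular action}\label{s:level}

In this section $G$ is finite, $\CC$ is a modular $G$-equivariant fusion
category, and $N$ is the order of the twist of $\CC_1$. We write $d_X$
for the dimension of $X$, and put
\[
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
T^y=\begin{pmatrix}1&y\\0&1\end{pmatrix},\quad
B^x=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad
\Delta(u)=\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}.
\]

\subsection*{Known results}
By \cite[Theorem 10.3]{K}, there is a representation $\rho$ of $\SL(\Z)$
on $\Ve$ with $\rho(S)$ and $\rho(T)$ proportional to $\tilde s$ and
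$\tilde t$. Here $\tilde t[\ph]=[\theta\ph]$. The operator $\tilde s$
maps $\Ve_{g,h}$ to $\Ve_{h^{-1},g}$, and $\tilde t$ maps it to
$\Ve_{gh,h}$. So $\SL(\Z)$ permutes the sectors as it permutes column
vectors.

For a subgroup $H$, the category $\CC_H=\bigoplus_{h\in H}\CC_h$ is
modular and $H$-equivariant. Put $\A=\CC_H/H$. By
\cite[Corollary 8.18, Theorems 9.7, 10.4]{K}, we may identify $\V(\A)$
with $\Ve(\CC_H)^H$. Under this identification $\tilde t[X]=\theta_X[X]$,
and $\rho$ restricts to the usual representation attached to $\A$. The
vector $\sum_Xd_X[X]$, summed over the simple objects of $\A$, lies in
$\bigoplus_h\Ve_{1,h}$ \cite[Lemma 9.2(3)]{K}.

We also use three facts about a modular fusion category $\A$ whose twist
has order $N_\A$.
\begin{enumerate}
\item[(A)] The principal congruence subgroup $\Gamma(N_\A)$ acts on
$\V(\A)$ by scalars, and all dimensions lie in $\Q(\zeta_{N_\A})$
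\cite[Theorem 6.8, Proposition 5.7]{NS2}.
\item[(B)] For sufficiently divisible $Q$, the representation $\rho$ on
$\V(\A)$ factors through $\SL(\Z/Q)$ and has matrices over $\Q(\zeta_Q)$
in the basis $[X]$. For $a\in(\Z/Q)^\times$ and
$\gamma_a\colon\zeta_Q\mapsto\zeta_Q^a$, one has
$\gamma_a(\rho(S))=\rho(\Delta(a))\rho(S)$ \cite[Theorem II]{DLN}.
\item[(C)] Every prime ideal dividing $\dim\A$ divides $N_\A$
\cite[Theorem 3.9]{BNRW}.
\end{enumerate}

\subsection*{Twists in a twisted sector}
Fix $g\in G$ of order $n>1$. Put $H=\langle g\rangle$ and $\A=\CC_H/H$.
The twist shows that $g$ fixes every simple object of $\CC_g$. Since $H$
is cyclic, the simple objects of $\A$ of degree $g$ are just the simple
objects of $\CC_g$, equipped with equivariant structures. Take $Q$ as in
(B) and divisible by $8n^2N$.

\begin{proposition}\label{p:formula}
Let $X\in\A$ be simple of degree $g$. If $n$ is odd, then
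$\theta_X^{n^2N}=1$. If $n$ is even, then $\theta_X^{2n^2N}=1$ and
\begin{equation}\label{e:sign}
\theta_X^{n^2N}=\gamma_a(d_X)/d_X,
\end{equation}
where $a\equiv1+nN$ modulo the $2$-part of $Q$ and $a\equiv1$ modulo its
odd part.
\end{proposition}
\begin{proof}
Let $E=(\Ve_{1,1}\oplus\Ve_{1,g})^H\subset\V(\A)$. Let
$\Gamma\subset\SL(\Z/Q)$ be the group of matrices whose second column is
congruent to $(0,1)$ modulo $n$. It preserves $E$. Let $\Lambda$ be the
normal subgroup of $\Gamma$ acting on $E$ by scalars.

We have $B^N\in\Lambda$. Indeed, $B^N=ST^{-N}S^{-1}$, the operator
$\rho(S)^{-1}$ maps $E$ into $\Ve_{1,1}\oplus\Ve_{g,1}$, and
$\tilde t^N=1$ there.

The group $\Gamma$ is the direct product of its components
$\Gamma_p\subset\SL(\Z/Q_p)$, where $Q_p$ is the $p$-part of $Q$. The
$p$-component of $B^N$ is a power of $B^N$, so it lies in $\Lambda$. We
compute in each $\Gamma_p$ modulo $\Lambda$.

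If $p\nmid n$, then $\Gamma_p=\SL(\Z/Q_p)$, and $T^N\equiv1$ by
conjugation.

Let $p\mid n$. Then $u=1+nN$ is a unit. For $(x,y)=\pm(N,n)$ we have
$xy=u-1$, and the Gauss decomposition reads
\[
T^yB^x=B^{x/u}\,\Delta(u)\,T^{y/u}.
\]
All factors lie in $\Gamma_p$, and $B^x,B^{x/u}\in\Lambda$. Hence
$\Delta(u)\equiv T^{y-y/u}=T^{xy^2/u}$. The two signs give
\[
\Delta(u)\equiv T^{n^2N/u}\equiv T^{-n^2N/u}.
\]
Thus $T^{2n^2N}\equiv1$. For odd $p$ this gives $T^{n^2N}\equiv1$. For
$p=2$ it gives $T^{n^2N}\equiv T^{n^2N/u}\equiv\Delta(u)$.

Altogether, $T^{2n^2N}\in\Lambda$. Moreover $T^{n^2N}\in\Lambda$ if $n$
is odd, and $T^{n^2N}\equiv\Delta(a)$ modulo $\Lambda$ if $n$ is even.

Write $\rho(S)[\one]=\kappa\sum_Xd_X[X]$ with $\kappa\ne0$. Let $v_1,v_g$
be its components of degrees $1$ and $g$; both lie in $E$. Suppose that
$T^j\in\Lambda$ and $N\mid j$. Then $\tilde t^j$ is a scalar on $E$ and
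fixes $v_1$, so it fixes $v_g$. Since $d_X\ne0$, this gives
$\theta_X^j=1$. This proves everything except \eqref{e:sign}.

For even $n$, we have $\rho(\Delta(a))=\lambda\,\tilde t^{\,n^2N}$ on $E$
for a scalar $\lambda$. As $a\equiv1\bmod n$, the operator
$\rho(\Delta(a))$ preserves every sector of $\CC_H$. So (B) gives
\[
\gamma_a(v_1)=\lambda v_1,\qquad
\gamma_a(v_g)=\lambda\,\tilde t^{\,n^2N}v_g.
\]
The coefficient of $[\one]$ gives $\gamma_a(\kappa)=\lambda\kappa$. The
coefficient of $[X]$ then gives \eqref{e:sign}.
\end{proof}

\begin{corollary}\label{c:order}
For every simple $X\in\A$ of degree $g$, one has $\theta_X^{m(n,N)}=1$.
\end{corollary}
\begin{proof}
We may assume that $n$ is even and $m(n,N)=n^2N$. We must show that
$\gamma_a$ fixes $d_M$ for every simple $M\in\CC_g$. For simple
$M,M'\in\CC_g$, the number $d_Md_{M'}$ is the dimension of
$M\ot M'^*\in\CC_1$. By (A) it lies in $\Q(\zeta_N)$. Hence
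\[
\chi(b)=\gamma_b(d_M)/d_M
\]
is a $\pm1$-valued character of $\{b\in(\Z/Q)^\times:b\equiv1\bmod N\}$,
and it is independent of $M$. There are three cases.

If $N=1$, then $d_M^2=\dim\CC_1=1$, because a modular category with
trivial twist is trivial. So $\chi=1$.

If $8\mid nN$, then $a$ is the square of some $b\equiv1\bmod N$, so
$\chi(a)=1$. Indeed, $(1+N\Z_2)^2=1+2N\Z_2$ when $4\mid N$, and
$(\Z_2^\times)^2=1+8\Z_2$.

In the remaining case $N$ is odd and $n\equiv4\bmod8$, so
$a\equiv5\bmod8$. Suppose that $\chi(a)=-1$. On the subgroup
$(\Z/Q_2)^\times$, the character $\chi$ is then that of $\sqrt2$ or of
$\sqrt{-2}$. So $d_M/\sqrt{\pm2}$ lies in a cyclotomic field of odd
conductor, which is unramified at $2$. Fix a valuation with $v(2)=1$.
Then $v(d_M)\in\frac12+\Z$, and $v(d_M)>0$ because $d_M$ is an algebraic
integer. This holds for all simple $M\in\CC_g$. But
$\sum_Md_M^2=\dim\CC_1$ by \cite[Lemma 8.11(5)]{K}. So $v(\dim\CC_1)>0$,
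which contradicts (C).
\end{proof}

\begin{theorem}\label{t:level}
Let $e$ be the exponent of $G$.
\begin{enumerate}
\item If $g$ has order $n$, then $\tilde t^{\,m(n,N)}=1$ on
$\bigoplus_f\Ve_{f,g}$. In particular, the order $\ell$ of $\tilde t$ on
$\Ve$ divides $m(e,N)$.
\item The projective representation of $\SL(\Z)$ on $\Ve$ has level
exactly $\ell$. In particular, it factors through $\SL(\Z/m(e,N))$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The case $n=1$ is clear. Let $n>1$ and $j=m(n,N)$, and let
$M\in\CC_g$ be simple. On $\Hom(M,{}^fM)$, the operator $\tilde t^j$ is
the scalar given by the iterated twist $M\to{}^{g^j}M=M$. Choose
$X=(M,\ph)\in\A$, so that $\theta_X=\ph_g\theta_M$. By naturality of
$\theta$, and since $\ph_{g^j}=1$, this scalar equals $\theta_X^j$. It is
$1$ by Corollary~\ref{c:order}. Finally, $n\mid e$ implies
$m(n,N)\mid m(e,N)$.

(2) Let $f,g$ commute and put $H=\langle f,g\rangle$. For
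$\ph\colon M\to{}^fM$ with $M\in\CC_g$ simple, the class $[\ph]$ is
unchanged by transport along any isomorphism of $M$
\cite[Theorem 8.3]{K}. Transport along $\ph$ gives $[R_f\ph]=[\ph]$, and
transport along $\theta_M$ gives $[R_g\ph]=[\ph]$. Thus
$\Ve_{f,g}\subset\V(\CC_H/H)$.

The twist of $\CC_H/H$ has order dividing $\ell$. By (A), an element of
$\Gamma(\ell)$ acts on $\V(\CC_H/H)$ by a scalar. This scalar is
independent of $H$, since all these spaces contain
$[\mathrm{id}_\one]\in\Ve_{1,1}$. So $\Gamma(\ell)$ acts by scalars on
$\Ve$. Conversely, $\tilde t$ fixes $[\mathrm{id}_\one]$, so $T^j$ acts
by a scalar only if $\ell\mid j$.
\end{proof}

\begin{corollary}
Let $\D$ be a spherical fusion category over $\C$, faithfully graded by a
finite group of exponent $e$. If $\D_1$ has Frobenius--Schur exponent
$N$, then the Frobenius--Schur exponent of $\D$ divides $m(e,N)$.
\end{corollary}
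\begin{proof}
The Frobenius--Schur exponent is the order of the twist of the Drinfeld
center \cite{NS1}. The center of $\D$ is the orbifold of a modular
equivariant category whose untwisted sector is the center of $\D_1$
\cite{GNN}. Apply Theorem~\ref{t:level}(1).
\end{proof}

\section{Examples}\label{s:ex}

Let $\A$ be a modular fusion category containing $\Rep G$, with its usual
braiding and trivial twist. Then $\A=\CG$ for a modular $G$-equivariant
$\CC$ \cite[Theorems 4.2, 10.5]{K}. The twists in $\CC_1$ are those of
the objects of $\A$ that centralize $\Rep G$.

\begin{example}\label{x:pointed}
Given $n,N\ge1$, take the pointed category attached to the group
$\Z^2/\langle(0,nN),(nN,-2N)\rangle$ and the non-degenerate quadratic
form
\[
q(x,y)=\frac{xy}{nN}+\frac{x^2}{n^2N}\in\Q/\Z.
\]
The element $(0,N)$ generates an isotropic subgroup of order $n$, which
gives a copy of $\Rep(\Z/n)$. Its orthogonal complement consists of the
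elements $(nx,y)$, and there $q=(xy+x^2)/N$. So the twist of $\CC_1$ has
order $N$. The twist of $(1,0)$ has order $n^2N$.
\end{example}

\begin{example}\label{x:ising}
Take the Deligne product of an Ising category with its reverse. The
product of the two fermions generates $\Rep(\Z/2)$. Here $\CC_1$ is the
toric code, whose twist has order $2$, and the orbifold has a twist of
order $16$.
\end{example}

\begin{example}\label{x:swap}
Let $p$ be an odd prime. If $p\equiv3\bmod4$, let $\D$ be a pointed
unitary modular category of rank $p$. If $p\equiv1\bmod4$, let $\D$ be
the even part of $\mathrm{SU}(2)$ at level $p-2$. In both cases the twist
of $\D$ has order $p$. The dimension of $\D$ is $p$ or
$p/(4\sin^2(\pi/p))$ respectively, so $\sqrt{\dim\D}\in i\,\Q(\zeta_p)$.

The exchange of factors in $\CC_1=\D\boxtimes\D$ extends to a modular
$\Z/2$-equivariant category, whose twisted sector has a simple object of
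dimension $\sqrt{\dim\D}$ \cite{EJP}. In \eqref{e:sign} we have
$a\equiv3\bmod4$ and $a\equiv1\bmod p$. Hence $\theta_X^{4p}=-1$, and the
orbifold has a twist of order divisible by $8$.
\end{example}

\begin{theorem}\label{t:sharp}
For all $e,N\ge1$, there is a modular $\Z/e$-equivariant fusion category
such that the twist of $\CC_1$ has order $N$ and the projective action on
$\Ve$ has level exactly $m(e,N)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:level}, it suffices to make the order of the twist of
$\CG$ divisible by $m(e,N)$. If $m(e,N)=e^2N$, use
Example~\ref{x:pointed} with $n=e$.

Otherwise $e/2$ is odd, and $\Z/e=\Z/2\times\Z/(e/2)$. Take the Deligne
product of Example~\ref{x:pointed} for $(e/2,N)$ with
Example~\ref{x:ising} if $N$ is even, and with Example~\ref{x:swap} for a
prime $p\mid N$ if $N$ is odd. The twist of the untwisted sector still
has order $N$. The order of the twist of the orbifold is divisible by
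$(e/2)^2N$, and also by $16$ or $8$ respectively. In both cases the least
common multiple is $2e^2N$.
\end{proof}

\end{document}
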